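\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1: }}{\hfill$\Box$\par\medskip}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bz{\mathbf{z}}\def\bff{\mathbf{f}}
\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}\def\bk{\mathbf{k}}\def\bq{\mathbf{q}}
\def\bn{\mathbf{n}}\def\bN{\mathbf{N}}\def\bU{\mathbf{U}}\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}\def\bH{\mathbf{H}}\def\one{\mathbf{1}}
\def\cI{\mathcal{I}}\def\cL{\mathcal{L}}\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}\def\cD{\mathcal{D}}\def\cS{\mathcal{S}}\def\cF{\mathcal{F}}
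\def\eps{\varepsilon}\def\dd{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Extremes of irreducible multitype branching Brownian motion\\ under a first moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider supercritical irreducible multitype branching Brownian motions whose variances, drifts and offspring laws depend on the type. Assuming only that the offspring means are finite, we prove that solutions of the associated F-KPP system with initial values vanishing on a right half-line converge to the critical traveling wave. We deduce that the extremal process, centered at a quantile of the maximum, converges to a randomly shifted decorated Poisson point process. Finiteness of the means is also necessary. Finally, the centering is $ct-\frac{3}{2\lambda}\log t+O(1)$ if and only if the offspring laws satisfy the $L\log^2L$ condition.
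\end{abstract}

\section{Introduction and notation}

\subsection{Background}

In a single-type branching Brownian motion (BBM), particles perform independent standard Brownian motions and are replaced at rate $1$ by a random number $L$ of children. Let $M_t$ be the position of the rightmost particle at time $t$. The function $\P(M_t>x)$ solves an F-KPP equation with Heaviside initial value (McKean \cite{McKean}).

Two classical theorems describe this solution. Kolmogorov, Petrovskii and Piskunov \cite{KPP} showed that, seen from one of its level points, it converges to the traveling wave of minimal speed. Their argument counts the intersections of two solutions and needs very little regularity of the nonlinearity; see also Uchiyama \cite{Uchiyama}. Bramson \cite{Bramson} located the front. For binary branching it is at $\sqrt2t-\frac{3}{2\sqrt2}\log t+\mathrm{const}+o(1)$, and within a large class of initial values only the constant changes.

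Lalley and Sellke \cite{LS} expressed the wave through the limit of the derivative martingale. A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS} and Arguin, Bovier and Kistler \cite{ABK} proved that the particles near the maximum converge to a randomly shifted decorated Poisson point process. For branching random walks, see \cite{Aidekon,Madaule}. These results require at least $\E(L\log_+^2L)<\infty$, which is the exact condition for the derivative martingale to have a nonzero limit \cite{YR}. For a family of scalar equations with a logarithmically singular nonlinearity, Bouin and Henderson \cite{BH} showed that the delay of the front can be a larger multiple of $\log t$, or a power of $t$.

This paper concerns the following multitype model. Let $S=\{1,\dots,d\}$, $d\ge1$. A particle of type $i$ moves as a Brownian motion with variance $\sigma_i^2>0$ and drift $b_i\in\R$. At rate $a_i>0$ it is replaced, at its current position, by $k_j$ particles of type $j$, $j\in S$, with probability $p_{\bk}(i)$, where $\bk=(k_1,\dots,k_d)\in\N^d$ and $\N=\{0,1,\dots\}$. We allow $p_{\mathbf 0}(i)>0$.

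Let $\P_i$ be the law of the process started from one particle of type $i$ at the origin, and let $(\cF_t)$ be its filtration. We write $Z(t)$ for the set of particles alive at time $t$, and $X_u(t)$ and $I_u(t)$ for the position and type of $u\in Z(t)$. Put $M_t=\max_{u\in Z(t)}X_u(t)$, with $\max\emptyset=-\infty$. We assume that the matrix $m_{i,j}=\sum_{\bk}p_{\bk}(i)k_j$ is irreducible and, except in Proposition \ref{p:infinite}, that
\begin{equation}\label{e:mean}
m_{i,j}<\infty,\qquad i,j\in S.
\end{equation}
For $\theta\in\R$, let $\kappa(\theta)$ be the Perron--Frobenius eigenvalue of
\[
A(\theta)=\Big(\big(\tfrac12\sigma_i^2\theta^2+b_i\theta-a_i\big)\delta_{i,j}+a_im_{i,j}\Big)_{i,j\in S}.
\]
Let $\bg^\theta$ and $\bh^\theta$ be its positive left and right eigenvectors, normalized by $\langle\bg^\theta,\one\rangle=\langle\bg^\theta,\bh^\theta\rangle=1$. All three are analytic in $\theta$. We assume that the process is supercritical, that is, $\kappa(0)>0$. The survival event $\cS$ then has probability $q_i=\P_i(\cS)>0$.

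The function $\kappa(\theta)-\frac12\theta^2\min_i\sigma_i^2$ is a limit of logarithmic Laplace transforms, so $\kappa''\ge\min_i\sigma_i^2$. Hence there is a unique $\lambda>0$ with $\lambda\kappa'(\lambda)=\kappa(\lambda)$. We put
\[
c=\kappa'(\lambda)=\min_{\theta>0}\kappa(\theta)/\theta,\qquad \bg=\bg^\lambda,\qquad\bh=\bh^\lambda .
\]
For a Borel function $\bff:\R\to[0,1]^d$ define
\begin{equation}\label{e:T}
(T_t\bff)_i(x)=1-\E_i\prod_{u\in Z(t)}\big(1-f_{I_u(t)}(x-X_u(t))\big).
\end{equation}
Then $\bv(t,x)=T_t\bff(x)$ is the solution, classical for $t>0$, of the F-KPP system
\begin{equation}\label{e:KPP}
\partial_tv_i=\tfrac12\sigma_i^2\partial_x^2v_i-b_i\partial_xv_i+a_i\big(\varphi_i(\bv)-v_i\big),\qquad
\varphi_i(\bv)=1-\sum_{\bk}p_{\bk}(i)\prod_{j}(1-v_j)^{k_j},
\end{equation}
with initial value $\bff$. We reserve $\bw$ for the solution with the Heaviside initial value $1_{(-\infty,0)}\one$, so that $w_i(t,x)=\P_i(M_t>x)$.

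Ren and Yang \cite{RY} studied the martingales and traveling waves of this model when all types move alike. Liang, Ren, Shi and Yang \cite{LRSY} extended that theory to type-dependent L\'evy motions. The work closest to ours is that of Hou, Ren and Song \cite{HRS}. They assume
\begin{equation}\label{e:HRS}
\sigma_i=1,\quad b_i=0,\quad p_{\mathbf 0}(i)=0,\quad \sum_{\bk}p_{\bk}(i)k_j^{1+\alpha_0}<\infty\qquad(i,j\in S)
\end{equation}
for some $\alpha_0>0$. Adapting Bramson's method, they prove convergence to the traveling wave and convergence of the extremal process, with centering $ct-\frac3{2\lambda}\log t$. They also point out that a multitype version of the theorem of Kolmogorov, Petrovskii and Piskunov is missing. Reducible models behave differently; see \cite{BM,Stavrianidi}.

\subsection{Main results}

We remove all the assumptions in \eqref{e:HRS}. For $t>0$ the function $w_1(t,\cdot)$ is continuous and strictly decreasing, and we define $m(t)$ by
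\[
\P_1(M_t>m(t))=q_1/2 .
\]
Let $\cI_0$ be the set of Borel functions $\bff:\R\to[0,1]^d$ that vanish on a right half-line. Let $\cI$ be the set of those $\bff\in\cI_0$ that equal $\one$ on a left half-line. The first theorem concerns the system \eqref{e:KPP}.

\begin{thrm}\label{t:KPP}
Assume \eqref{e:mean}.

(i) As $t\to\infty$, $m(t)-ct\to-\infty$, and $m(t+s)-m(t)\to cs$ locally uniformly in $s$.

(ii) There is a finite random variable $\Xi$, almost surely positive on $\cS$ and zero off $\cS$, with the following properties. If $U_i(x)=1-\E_i\exp\{-\Xi e^{-\lambda x}\}$, then $\bU(x-ct)$ solves \eqref{e:KPP}, and
\[
\Xi=\lim_{t\to\infty}\sum_{u\in Z(t)}U_{I_u(t)}(ct-X_u(t))\qquad\text{a.s.}
\]

(iii) For every $\bff\in\cI_0$ there is $C(\bff)\in[0,\infty)$ such that, for all $i\in S$,
\[
\lim_{t\to\infty}\big(1-(T_t\bff)_i(m(t)+x)\big)=\E_i\exp\{-C(\bff)\,\Xi\, e^{-\lambda x}\}
\]
locally uniformly in $x$, and uniformly if $\bff\in\cI$. The constant is positive unless $\bff=\mathbf 0$ a.e., and it equals $1$ for the Heaviside initial value.

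(iv) Suppose that
\begin{equation}\label{e:window}
x_t-m(t)\to\infty\qquad\text{and}\qquad\limsup_{t\to\infty}x_t/t\le c .
\end{equation}
Then $(T_t\bff)_i(x_t+y)/\P_i(M_t>x_t)\to C(\bff)e^{-\lambda y}$ for all $\bff\in\cI_0$, $i\in S$ and $y\in\R$.
\end{thrm}

We regard point processes as Radon measures on $(-\infty,\infty]\times S$ with the vague topology, so that their convergence includes that of the maximum. Translations act on the first coordinate. Define
\[
\cD_t=\sum_{u\in Z(t)}\delta_{(X_u(t)-M_t,\,I_u(t))},\qquad
\cE_t=\sum_{u\in Z(t)}\delta_{(X_u(t)-m(t),\,I_u(t))}.
\]

\begin{thrm}\label{t:gap}
Assume \eqref{e:mean} and let $x_t$ satisfy \eqref{e:window}. Under $\P_i(\,\cdot\mid M_t>x_t)$, the pair $(\cD_t,M_t-x_t)$ converges in distribution to $(\cD,Y)$. Here $Y$ is exponential with parameter $\lambda$, and $\cD$ is a point process independent of $Y$ whose law depends neither on $i$ nor on $(x_t)$.
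\end{thrm}

\begin{thrm}\label{t:ext}
Assume \eqref{e:mean}. Given $\Xi$, let $(p_k)$ be the atoms of a Poisson point process with intensity $\lambda\Xi e^{-\lambda x}\dd x$, and let $\cD^{(k)}$ be independent copies of $\cD$, independent of $(p_k)$. Then, under each $\P_i$,
\[
(\cE_t,\Xi)\ \Longrightarrow\ \Big(\sum_k\big(\cD^{(k)}+p_k\big),\ \Xi\Big)\qquad\text{as }t\to\infty .
\]
\end{thrm}

The next theorem says exactly when Bramson's centering is the right one. With $|\bk|=\sum_jk_j$, consider the condition
\begin{equation}\label{e:LL}
\sum_{\bk}p_{\bk}(i)\,|\bk|\,(\log_+|\bk|)^2<\infty\qquad\text{for all }i\in S.
\end{equation}

\begin{thrm}\label{t:shift}
Assume \eqref{e:mean}. Then $m(t)-ct+\frac{3}{2\lambda}\log t$ has a finite limit if \eqref{e:LL} holds, and tends to $-\infty$ otherwise. Under \eqref{e:LL}, the almost sure limit
\[
D_\infty=\lim_{t\to\infty}\sum_{u\in Z(t)}h_{I_u(t)}(ct-X_u(t))e^{\lambda(X_u(t)-ct)}
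\]
exists and is a positive constant multiple of $\Xi$. Moreover, for $\bff\in\cI_0$,
\[
\lim_{t\to\infty}\Big(1-(T_t\bff)_i\big(ct-\tfrac3{2\lambda}\log t+x\big)\Big)=\E_i\exp\{-C_*(\bff)D_\infty e^{-\lambda x}\},
\]
where
\[
C_*(\bff)=\sqrt{\frac{2}{\pi\kappa''(\lambda)^3}}\ \lim_{r\to\infty}\int_0^\infty ye^{\lambda y}\big\langle\bg,T_r\bff(cr+y)\big\rangle\dd y .
\]
\end{thrm}

Finally, \eqref{e:mean} cannot be weakened.

\begin{prop}\label{p:infinite}
Suppose that some $m_{i,j}$ is infinite and that the process does not explode. Then for no function $\widetilde m$ and no initial type $l$ is $M_t-\widetilde m(t)$ tight under $\P_l(\,\cdot\mid\cS)$ as $t\to\infty$.
\end{prop}

\begin{remark}\rm
Under \eqref{e:HRS} we have $c=\lambda=\sqrt{2\kappa(0)}$ and $\kappa''=1$. Theorems \ref{t:KPP}--\ref{t:shift}, with $x_t=ct+z$ in Theorem \ref{t:gap}, then give the main results of \cite{HRS}, with the same constants. When \eqref{e:LL} fails, Theorems \ref{t:gap} and \ref{t:ext} are, to our knowledge, new even for $d=1$. In that case we do not give an expansion of $m(t)$; the examples in \cite{BH} indicate that it depends on the tail of the offspring law.
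\end{remark}

For a system, the number of intersections of two solutions need not decrease, since different components cross at different places. We use instead the planar picture behind intersection counting. A point where one solution exceeds another is joined to the initial time by a curve of such points (Section \ref{s:prelim}); for scalar equations this device appears in \cite{McKean}. Two curves of opposite signs can meet only where the two solutions have different proportions between their components.

A crude bound on these proportions gives a comparison of steepness up to a constant factor (Section \ref{s:heav}). This is enough for a Liouville theorem, which shows that the proportions are asymptotically universal. A second use of the curves then gives a sharp comparison and Theorem \ref{t:KPP} (Section \ref{s:KPP}). Section \ref{s:ext} passes from there to the point processes along the lines of \cite{ABK,HRS}. Section \ref{s:shift} locates the front by a multitype version of the Laplace transform identity of Brunet and Derrida \cite{BD} and Berestycki, Brunet and Derrida \cite{BBD}.

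Inequalities between vectors are componentwise, and $\|\bv\|=\max_i|v_i|$. The letter $C$ denotes constants that may change from line to line.

\section{Many-to-one formula and a maximum principle}\label{s:prelim}

Replacing $X_u(t)$ by $\lambda(X_u(t)-ct)$ gives a model of the same kind, with $\kappa(\theta)$ replaced by $\kappa(\lambda\theta)-c\lambda\theta$. Until Section \ref{ss:infinite} we therefore assume that $\lambda=1$ and $c=0$. Thus
\begin{equation}\label{e:norm}
\kappa(1)=\kappa'(1)=0,\qquad\kappa(\theta)>0\ \text{ for }\theta\ne1,\qquad\Sigma:=\kappa''(1)>0 .
\end{equation}

Let $(P_t\bff)_i(x)=\E_i\sum_{u\in Z(t)}f_{I_u(t)}(x-X_u(t))$ be the mean semigroup. For $t>0$ all entries of its kernel are strictly positive. Its generator is
\[
(\cL\bv)_i=\cL_iv_i-a_iv_i+a_i\sum_jm_{i,j}v_j,\qquad \cL_i=\tfrac12\sigma_i^2\partial_x^2-b_i\partial_x ,
\]
and $P_t(e^{-\theta\,\cdot}\,\mathbf y)=e^{-\theta\,\cdot}\,e^{tA(\theta)}\mathbf y$ for $\mathbf y\in\R^d$. The standard many-to-one formula (see \cite{RY,LRSY}) reads
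\begin{equation}\label{e:mto}
\E_i\sum_{u\in Z(t)}F(X_u(t),I_u(t))=e^{\kappa(\theta)t}h_i^\theta\,\mathbf E_i^\theta\Big(\frac{e^{-\theta X_t}F(X_t,I_t)}{h^\theta_{I_t}}\Big),\qquad F\ge0 .
\end{equation}
Under $\mathbf P_i^\theta$, $I$ is a Markov chain with jump rates $a_jm_{j,l}h^\theta_l/h^\theta_j$ and stationary law $(g_j^\theta h_j^\theta)_j$. While $I_t=j$, the process $X$ moves as a Brownian motion with variance $\sigma_j^2$ and drift $b_j+\theta\sigma_j^2$. In particular $X_t/t\to\langle\bg^\theta,A'(\theta)\bh^\theta\rangle=\kappa'(\theta)$.

By \eqref{e:mean}, $\varphi_i$ is $C^1$ on $[0,1]^d$. The derivative $\partial_j\varphi_i$ is nonnegative, nonincreasing, and equal to $m_{i,j}$ at $\mathbf 0$. So \eqref{e:KPP} can be written $\partial_t\bv=\cL\bv-\bN(\bv)$, where
\begin{equation}\label{e:N}
N_i(\bv)=\sum_jn_{i,j}(\bv)v_j,\qquad n_{i,j}(\bv)=a_i\Big(m_{i,j}-\int_0^1\partial_j\varphi_i(r\bv)\dd r\Big).
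\end{equation}
The $n_{i,j}$ are continuous and nondecreasing, and $0=n_{i,j}(\mathbf 0)\le n_{i,j}\le a_im_{i,j}$. Duhamel's formula is
\begin{equation}\label{e:Duh}
\bv(t)=P_t\bv(0)-\int_0^tP_{t-r}\bN(\bv(r))\dd r .
\end{equation}

The function $F(\mathbf s)=1-\prod_{k\le n}(1-s_k)$ on $[0,1]^n$ is the probability of a union of independent events. It is nondecreasing and at most $\sum_ks_k$. It satisfies $F((\mathbf s+\mathbf s')\wedge1)\le F(\mathbf s)+F(\mathbf s')$. For $0<\rho<1$ it satisfies $F(\rho\mathbf s)\ge\rho F(\mathbf s)$, strictly if $n\ge2$ and all $s_k>0$. Hence $T_t$ is monotone and
\begin{equation}\label{e:conc}
T_t\bff\le P_t\bff,\qquad T_t\big((\bff+\bff')\wedge1\big)\le T_t\bff+T_t\bff',\qquad T_t(\rho\bff)\ge\rho T_t\bff .
\end{equation}
The last inequality is strict in every component if $t>0$ and $\bff$ is strictly positive, because $\P_i(\#Z(t)\ge2)>0$. Each $\varphi_i$ is also monotone and satisfies the last two inequalities.

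By a \emph{solution} we mean a $[0,1]^d$-valued function with $\bv(t+s)=T_s\bv(t)$. The only constant solutions are $\mathbf 0$ and $\bq=(q_i)$ \cite[Chapter V]{AN}.

\begin{lemma}\label{l:down}
Almost surely $M_t\to-\infty$. In particular $\bw(t,x)\to\mathbf 0$ for every $x$, and $m(t)\to-\infty$.
\end{lemma}
\begin{pf}
The martingale $\sum_uh_{I_u(t)}e^{X_u(t)}$ is nonnegative, so $\sup_tM_t<\infty$ a.s. For $R,R'>0$ there is $p>0$ with $\P_i(\sup_sM_s>R'\mid\cF_t)\ge p1_{\{M_t>-R\}}$ for all $t$. By L\'evy's zero-one law, $\sup_sM_s>R'$ a.s.\ on $\{\limsup_tM_t>-R\}$. As $R'$ is arbitrary, this event is null.
\end{pf}

\begin{lemma}\label{l:path}
Let $\bv,\bv',\bv''$ be solutions on $[r_0,\infty)$ whose values at time $r_0$ have finitely many discontinuities, and let $\rho\ge1$. Put
\[
\bz=\bv-\rho\bv'-\bv'',\qquad\Omega=\{(r,x):r\ge r_0,\ \max_iz_i(r,x)>0\}.
\]
For every $(t,x)\in\Omega$ there is a continuous $\gamma:[r_0,t]\to\R$ with $\gamma(t)=x$ whose graph lies in $\Omega$. In particular, $\bz(r_0,\cdot)\le\mathbf 0$ implies $\bz\le\mathbf 0$.
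\end{lemma}
\begin{pf}
The properties of $\varphi_i$ give $\varphi_i(\bv)\le\rho\varphi_i(\bv')+\varphi_i(\bv'')+\sum_jm_{i,j}z_j^+$. Therefore
\[
\partial_rz_i\le\cL_iz_i-a_iz_i+a_i\sum_jm_{i,j}z_j^+ .
\]
Let $\Omega'$ be the set of points of $\Omega$ from which no such curve starts. Let $F(t)$ be the supremum of $\max_iz_i$ over $\Omega'\cap\{r\le t\}$, with $\sup\emptyset=0$. This function is bounded and nondecreasing.

Fix $(t,x)\in\Omega'$ and $i\in S$, and let $Y$ be a Brownian motion with generator $\cL_i$ started at $x$. Almost surely $s\mapsto\bz(t-s,Y_s)$ is continuous on $[0,t-r_0]$. Since $(t,x)\in\Omega'$, the path $(t-s,Y_s)$ leaves $\Omega$ at a first time $\tau\le t-r_0$, and $z_i(t-\tau,Y_\tau)\le0$. For $s<\tau$ the point $(t-s,Y_s)$ lies in $\Omega'$, because curves can be concatenated. It\^o's formula for $e^{-a_is}z_i(t-s,Y_s)$ now gives $z_i(t,x)\le C\int_{r_0}^tF(r)\dd r$. Hence $F(t)\le C\int_{r_0}^tF$. By Gronwall's lemma $F=0$, so $\Omega'$ is empty.
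\end{pf}

\section{Estimates for the Heaviside initial value}\label{s:heav}

Put $C_\theta=\max_ih_i^\theta/\min_ih_i^\theta$ and $\bar C=\max_{1\le\theta\le3}C_\theta$. By \eqref{e:conc},
\begin{equation}\label{e:first}
w_i(t,x)\le C_\theta\, e^{\kappa(\theta)t-\theta x},\qquad\theta>0 .
\end{equation}
Let
\[
c_0=\min_{i,j}\P_i\big(\exists u\in Z(1):I_u(1)=j,\ X_u(1)\ge1\big)>0,\qquad K=c_0^{-2}.
\]
If a solution $\bv$ is nonincreasing in $x$, then \eqref{e:T} gives
\begin{equation}\label{e:forward}
v_i(t+1,x)\ge v_i(t+1,x+1)\ge c_0v_j(t,x),\qquad i,j\in S.
\end{equation}
Our first lemma says that $\bw$ is steeper than any such solution, up to the factor $K$ and a unit time lag.

\begin{lemma}\label{l:sturm}
Let $\bv$ be a solution on $[0,\infty)$ that is continuous and nonincreasing in $x$. If $v_i(t,x)>Kw_i(t+1,x)$ for some $t,x,i$, then $\bv(t+1,x')\ge\bw(t,x')$ for all $x'\ge x$.
\end{lemma}
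\begin{pf}
Suppose that the conclusion fails at some $x'\ge x$. Apply Lemma \ref{l:path} to $\bv-K\bw(\cdot+1,\cdot)$ at $(t,x)$ and to $\bw-\bv(\cdot+1,\cdot)$ at $(t,x')$. This gives curves $\gamma$ and $\gamma'$ on $[0,t]$ with $\gamma(t)\le\gamma'(t)$.

Since $\bw(0,\cdot)$ vanishes on $[0,\infty)$, we have $\gamma'(0)<0$. Since $Kw_k(1,y)\ge Kc_0\ge1$ for all $y<0$ and $k\in S$, we have $\gamma(0)\ge0$. So the curves meet at some point $(r,y)$. There, for some types $k$ and $l$, \eqref{e:forward} gives
\[
w_l(r,y)>v_l(r+1,y)\ge c_0v_k(r,y)>c_0Kw_k(r+1,y)\ge c_0^2Kw_l(r,y)=w_l(r,y),
\]
a contradiction.
\end{pf}

To find points at which Lemma \ref{l:sturm} applies, we use
\[
Q_\theta(t)=\max_i\sup_xe^{\theta x}w_i(t,x),\qquad Q_\theta(0)=1 .
\]

\begin{lemma}\label{l:Q}
For $\theta\in(1,2]$ there are $\beta_\theta,s_\theta>0$ such that, for all $t\ge0$,
\[
Q_\theta(t+s)\le\bar Ce^{\kappa(\theta)s}Q_\theta(t)\quad(s\ge0),\qquad
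Q_\theta(t+s)\ge e^{\beta_\theta s}Q_\theta(t)\quad(s\ge s_\theta).
\]
\end{lemma}
\begin{pf}
The first bound follows from $\bw(t+s)\le P_s\bw(t)$. For the second, the branching property gives $w_i(t+s,x+y)\ge w_i(t,x)\min_jw_j(s,y)$. So it suffices to show that $\sup_ye^{\theta y}\min_jw_j(s,y)\ge e^{\beta_\theta s}$ for large $s$.

Let $\xi=\kappa'(\theta)>0$ and choose $\eps\in(0,\xi)$ with $2\theta\eps<\kappa(\theta)$. For $\tau>0$ put $y=(\xi-\eps)\tau$. Let $\mu$ be the expected number, under $\P_1$, of particles of type $1$ to the right of $y$ at time $\tau$. By \eqref{e:mto}, $\mu\le e^{-y}<1$ and
\[
\mu e^{\theta y}\ge e^{(\kappa(\theta)-2\theta\eps)\tau}\,\mathbf P^\theta_1\big(I_\tau=1,\ |X_\tau/\tau-\xi|<\eps\big).
\]
Fix $\tau$ so large that $\mu e^{\theta y}>1$. Repeating this selection at times $\tau,2\tau,\dots$ gives an embedded Galton--Watson process with mean $\mu$. Its survival probabilities $\pi_n$ tend to $0$, so $\pi_{n+1}/\pi_n\to\mu$. Thus $w_1(n\tau,ny)\ge\pi_n=\mu^{n+o(n)}$.

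For $r\in[1,\tau+1]$, the $\P_j$-probability of finding a particle of type $1$ in $[0,\infty)$ at time $r$ is bounded below. Hence $e^{\theta ny}\min_jw_j(n\tau+r,ny)\ge(\mu e^{\theta y})^{n+o(n)}$ uniformly in such $r$, which proves the claim.
\end{pf}

\begin{prop}\label{p:AB}
There is a constant $C_0$ with the following property. For each $\theta\in(1,2]$ there are $\eps_\theta,t_\theta>0$ such that
\begin{equation}\label{e:AB}
\bw\big(t+s,\,x+C_0+\kappa(\theta)s\big)\le K\bw(t,x),\qquad t\ge t_\theta,\ x\le\eps_\theta t,\ s\ge0 .
\end{equation}
Moreover, there are $\eps_*,t_*,C>0$ such that, for $t\ge t_*$ and $x\le\eps_*t$,
\begin{equation}\label{e:Harnack}
w_j(t+r,x+y)\le e^{C(1+|r|+|y|)}w_i(t,x),\qquad r\ge-t,\ y\in\R,\ i,j\in S .
\end{equation}
\end{prop}
\begin{pf}
Choose $C_0>0$ with $2\bar Ce^{2\kappa(2)-C_0}<1$, and put $y=C_0+\kappa(\theta)s$. Choose $x'$ and $j$ with $e^{\theta x'}w_j(t-1,x')\ge\frac12Q_\theta(t-1)$. By Lemma \ref{l:Q} and \eqref{e:first}, for large $t$,
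\[
\tfrac12e^{\beta_\theta(t-1)}\le e^{\theta x'}w_j(t-1,x')\le\bar Ce^{(\theta-1)x'}.
\]
So $x'\ge\eps_\theta t$ for $t\ge t_\theta$, with suitable $\eps_\theta$ and $t_\theta$. Also,
\[
w_j(t+s+1,x'+y)\le\bar Ce^{\kappa(\theta)(s+2)-y}e^{-\theta x'}Q_\theta(t-1)<w_j(t-1,x').
\]
Thus, for $\bv=\bw(\cdot+s+1,\cdot+y)$, the conclusion of Lemma \ref{l:sturm} at time $t-1$ fails at $x'$. Hence $\bv(t-1,x)\le K\bw(t,x)$ for all $x\le x'$, which gives \eqref{e:AB}.

For \eqref{e:Harnack}, fix $\theta$ with $\kappa(\theta)\le\frac12$. Given $r$ and $y$, let $n=\lceil2C_0+|r|+2|y|\rceil$. Then $r+n\ge0$ and $y+n\ge C_0+\frac12(r+n)$. By \eqref{e:forward} and \eqref{e:AB},
\[
w_j(t+r,x+y)\le c_0^{-n}w_i(t+r+n,x+y+n)\le c_0^{-n}Kw_i(t,x).
\]
\end{pf}

The next lemma supplies a barrier in the region $x\ge\eps t$, where \eqref{e:Harnack} is not available.

\begin{lemma}\label{l:barrier}
For all $\eps,\Lambda>0$ there is $s>0$ such that $\bw(t+s,x+\Lambda)\ge\bw(t,x)$ for all large $t$ and all $x\ge\eps t$.
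\end{lemma}
\begin{pf}
By \eqref{e:norm} we can choose $\theta\in(1,2]$ with $\kappa(2\theta-1)<\eps(\theta-1)$. Choose $s\ge s_\theta+2$ with $e^{\beta_\theta(s-2)}>2Ke^{\theta\Lambda}$. For $t\ge s_\theta$ there are $x_1$ and $i$ such that
\[
e^{\theta x_1}w_i(t+s-1,x_1)\ge\tfrac12Q_\theta(t+s-1)>Ke^{\theta\Lambda}Q_\theta(t+1)\ge1 .
\]
In particular $w_i(t+s-1,x_1)>Kw_i(t+1,x_1-\Lambda)$. Lemma \ref{l:sturm}, applied to $\bv=\bw(\cdot+s-1,\cdot+\Lambda)$, gives the desired inequality for all $x\ge x_1-\Lambda$. The same display and \eqref{e:first} give $1\le\bar Ce^{\kappa(2\theta-1)(t+s)-(\theta-1)x_1}$. So $x_1\le\eps t$ for large $t$.
\end{pf}

\section{Proof of Theorem \ref{t:KPP}}\label{s:KPP}

\subsection{A Liouville theorem}

Fix $\bff\in\cI$ and put $\bv(t,x)=T_t\bff(x)$. For some $L>0$,
\begin{equation}\label{e:sandwich}
\bw(t,x+L)\le\bv(t,x)\le\bw(t,x-L).
\end{equation}
Call a sequence $(t_n,x_n)$ \emph{admissible} if $t_n\to\infty$ and $\limsup_nx_n/t_n\le0$. For such a sequence put
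\[
\delta_n=v_1(t_n,x_n),\qquad\bW^n(r,y)=\bv(t_n+r,x_n+y)/\delta_n .
\]
By \eqref{e:Harnack} and \eqref{e:sandwich}, for large $n$ we have $\|\bW^n(r,y)\|\le e^{C(1+|r|+|y|)}$ for all $r\ge-t_n$ and $y\in\R$, where $C$ depends only on $\bff$. The sequence $(t_n+r,x_n+y)$ is also admissible, so each component of $\bW^n(r,y)$ is bounded below for fixed $(r,y)$. Since $|\partial_rW_i^n-\cL_iW_i^n|\le C\|\bW^n\|$, interior parabolic estimates show that $(\delta_n,\bW^n)$ has a subsequence converging locally uniformly on $\R^2$.

Let $\cH$ be the set of all limits $(\delta,\bW)$ obtained in this way. A diagonal argument shows that $\cH$ is compact. It is invariant under the shifts
\[
(\delta,\bW)\mapsto\big(\delta W_1(p),\ \bW(\cdot+p)/W_1(p)\big),\qquad p\in\R^2 .
\]
Every limit $\bW$ is strictly positive. If $\delta>0$, then $\delta\bW$ is a solution on $\R^2$, by bounded convergence in \eqref{e:T}. If $\delta=0$, then $\bW(t+s)=P_s\bW(t)$ for all $t\in\R$ and $s\ge0$. This follows from \eqref{e:Duh} by dominated convergence, because $\bN(\bv)=o(\|\bv\|)$.

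Given $s\ge0$, choose $\theta\in(1,2]$ with $\kappa(\theta)s\le1$. By \eqref{e:sandwich}, \eqref{e:Harnack} and \eqref{e:AB}, for large $n$,
\[
\bv(t_n+s,x_n)\le C\bw(t_n+s,x_n+L+C_0+1)\le CK\bv(t_n,x_n).
\]
Therefore, with $C$ independent of $s$,
\begin{equation}\label{e:nogrowth}
\bW(s,0)\le C\,\bW(0,0),\qquad s\ge0,\ (\delta,\bW)\in\cH .
\end{equation}

\begin{prop}\label{p:Liouville}
Let $(\delta,\bW)\in\cH$. Then $\bW$ does not depend on time. If $\delta=0$, then $\bW(t,x)=e^{-x}\bh/h_1$.
\end{prop}
\begin{pf}
We first treat $\cH_0=\{\bW:(0,\bW)\in\cH\}$ by an argument of Choquet--Deny type. Let $\cK\subset\cH_0$ be nonempty, compact and shift invariant. For $p\in\R^2$ put
\[
\rho(\cK,p)=\max\{W_i(p)/W_i(0,0):\bW\in\cK,\ i\in S\}.
\]
By invariance, $\rho(\cK,p)\bW-\bW(\cdot+p)\ge\mathbf 0$ for all $\bW\in\cK$. This difference evolves by $P_s$. For a maximizer, one of its components vanishes at $(0,0)$. Since the kernel of $P_s$ is strictly positive, the difference then vanishes at all negative times, and hence at all times. So
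\[
\{\bW\in\cK:\bW(\cdot+p)=\rho(\cK,p)\bW\}
\]
is again nonempty, compact and invariant.

Fix $p=(s,y)$. Perform this reduction first with $\cK=\cH_0$ and $p$, and then successively along a dense sequence in $\R^2$. The resulting decreasing compact sets have a common element $\bW$. All its translates are multiples of it, so $\bW(t,x)=e^{\beta t-\theta x}\mathbf y$ with $\mathbf y$ strictly positive. Then $e^{tA(\theta)}\mathbf y=e^{\beta t}\mathbf y$, and so $\beta=\kappa(\theta)$ by the Perron--Frobenius theorem. But $\beta\le0$ by \eqref{e:nogrowth}. By \eqref{e:norm}, $\theta=1$ and $\beta=0$. Thus $\rho(\cH_0,p)=e^{-y}$.

Using this for both $p$ and $-p$, we get $\bW(\cdot+p)=e^{-y}\bW$ for every $\bW\in\cH_0$ and every $p$. So $\bW$ is $e^{-x}$ times a positive eigenvector of $A(1)$, as claimed.

Now fix $s\in\R$, and let $\rho$ be the maximum of $W_i(s,0)/W_i(0,0)$ over $\cH$ and $i\in S$. Suppose that $\rho>1$. By the first part, a maximizer has $\delta>0$. Then $\bV=\delta\bW$ is a strictly positive solution, and $\bV(\cdot+s,\cdot)\le\rho\bV$ by invariance. The strict form of \eqref{e:conc} gives
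\[
\bV(0)=T_1\bV(-1)\ge T_1\big(\bV(s-1)/\rho\big)>\bV(s)/\rho
\]
at every point and in every component. This contradicts the choice of the maximizer. Hence $\rho\le1$ for every $s\in\R$. By invariance, every $\bW$ is independent of time.
\end{pf}

Consequently, along every admissible sequence and for fixed $s$ and $y$,
\begin{equation}\label{e:ratio}
\frac{v_i(t_n+s,x_n)}{v_i(t_n,x_n)}\to1,\qquad\text{and}\qquad
\frac{v_j(t_n,x_n+y)}{v_i(t_n,x_n)}\to\frac{h_j}{h_i}e^{-y}\ \text{ if }v_1(t_n,x_n)\to0 .
\end{equation}

\subsection{The traveling wave}

By a \emph{wave} we mean a strictly positive, time-independent solution $\bV$ such that $\bV(+\infty)=\mathbf 0$ and
\begin{equation}\label{e:wave}
V_j(x+y)/V_i(x)\to e^{-y}h_j/h_i\quad\text{as }x\to\infty,\qquad y\in\R,\ i,j\in S.
\end{equation}
If $t_n\to\infty$, then $(t_n,m(t_n))$ is admissible by Lemma \ref{l:down}. Every subsequential limit $\bV$ of $\bv(t_n+\cdot,m(t_n)+\cdot)$ is a wave, for the following reasons.

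It is strictly positive and independent of time, by \eqref{e:sandwich}, \eqref{e:Harnack} and Proposition \ref{p:Liouville}. If $\bv=\bw$, then $\bV$ is nonincreasing and $V_1(0)=q_1/2$. As $\bV(+\infty)$ is a constant solution, it must be $\mathbf 0$. For general $\bff\in\cI$ the same follows from \eqref{e:sandwich}. Finally, the normalized translates of $\bV$ belong to the compact set $\cH$, so Proposition \ref{p:Liouville} gives \eqref{e:wave}.

The next lemma uses multiplicative martingales and stopping lines, as in Neveu \cite{Neveu}.

\begin{lemma}\label{l:wave}
For a wave $\bV$, the limit $\Xi_{\bV}=\lim_t\sum_{u\in Z(t)}V_{I_u(t)}(-X_u(t))$ exists a.s. It is finite, it is positive a.s.\ on $\cS$, and $1-V_i(x)=\E_i\exp\{-\Xi_{\bV}e^{-x}\}$. Any two waves are translates of each other.
\end{lemma}
\begin{pf}
The product $\Pi_t(x)=\prod_{u\in Z(t)}(1-V_{I_u(t)}(x-X_u(t)))$ is a bounded martingale. By Lemma \ref{l:down} and \eqref{e:wave},
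\[
-\log\Pi_t(x)=(1+o(1))\,e^{-x}\sum_{u\in Z(t)}V_{I_u(t)}(-X_u(t))\qquad\text{a.s.}
\]
So $\Xi_{\bV}$ exists in $[0,\infty]$ and $\Pi_\infty(x)=\exp\{-\Xi_{\bV}e^{-x}\}$. Taking expectations gives the formula for $\bV$. Letting $x\to\infty$ shows that $\Xi_{\bV}<\infty$ a.s. Letting $x\to-\infty$ shows that $(\P_i(\Xi_{\bV}>0))_i=\bV(-\infty)$. This is a nonzero constant solution, so it equals $\bq$. As $\Xi_{\bV}=0$ off $\cS$, it is positive a.s.\ on $\cS$.

Now freeze each particle when it first hits $-n$. By Lemma \ref{l:down}, after a finite time all remaining particles are frozen. Let $\ell_j(n)$ be the number of those of type $j$. The stopped product is still a bounded martingale, so
\begin{equation}\label{e:line}
1-V_i(x)=\E_i\prod_j\big(1-V_j(x+n)\big)^{\ell_j(n)} .
\end{equation}
Let $\bV'$ be another wave, and suppose that $V_1'(n)/V_1(n)\to\rho\in[0,\infty]$ along a subsequence. If $e^{-y}<\rho$, then \eqref{e:wave} gives $\bV'(x+n)\ge\bV(x+y+n)$ for large $n$ in the subsequence. So $\bV'\ge\bV(\cdot+y)$ by \eqref{e:line}. Likewise $\bV'\le\bV(\cdot+y)$ if $e^{-y}>\rho$. This rules out $\rho=0$ and $\rho=\infty$, and gives $\bV'=\bV(\cdot-\log\rho)$.
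\end{pf}

Let $\bU$ be the wave with $U_1(0)=q_1/2$, and put $\Xi=\Xi_{\bU}$. Each $U_i$ decreases strictly from $q_i$ to $0$. We have proved Theorem \ref{t:KPP}(ii), and also that
\begin{equation}\label{e:wconv}
\bw(t+s,m(t)+x)\to\bU(x)\qquad\text{as }t\to\infty,
\end{equation}
locally uniformly in $(s,x)$. The convergence is uniform in $x\in\R$, because $w_i(t,\cdot)$ is monotone and $w_i(t,-\infty)=\P_i(Z(t)\neq\emptyset)\to q_i$. It follows that $m(t+s)-m(t)\to0$ locally uniformly in $s$. With Lemma \ref{l:down}, this proves Theorem \ref{t:KPP}(i).

For $\bff\in\cI$ and large $t$, define $\alpha_{\bff}(t)$ by $v_1(t,m(t))=U_1(-\alpha_{\bff}(t))$. By \eqref{e:sandwich}, $\alpha_{\bff}(t)$ stays bounded. By Lemma \ref{l:wave} and \eqref{e:sandwich}, for each fixed $s$,
\begin{equation}\label{e:shape}
\sup_x\big\|\bv(t+s,m(t)+x)-\bU(x-\alpha_{\bff}(t))\big\|\to0 .
\end{equation}
The main remaining task is to show that $\alpha_{\bff}(t)$ converges.

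\subsection{A sharp comparison of two solutions}

For $\eta>0$, call a vector $\mathbf y$ \emph{$\eta$-regular} if there is $x\in\R$ such that
\[
(1+\eta)^{-1/2}<y_i/U_i(x)<(1+\eta)^{1/2}\qquad\text{for all }i\in S.
\]
The vectors $\bU(x)$ are totally ordered. Therefore two $\eta$-regular vectors $\mathbf y,\mathbf y'$ cannot satisfy
\begin{equation}\label{e:nocross}
y_k>(1+\eta)y_k'\quad\text{and}\quad y_l'>(1+\eta)y_l\qquad\text{for some }k,l\in S.
\end{equation}

\begin{lemma}\label{l:regular}
For $\bff\in\cI$ and $\eta>0$ there are $\eps,t_0>0$ such that $T_t\bff(x)$ is $\eta$-regular whenever $t\ge t_0$ and $x\le\eps t$.
\end{lemma}
\begin{pf}
Otherwise there is an admissible sequence along which $\bv(t_n,x_n)$ is not $\eta$-regular. We may assume that $x_n-m(t_n)$ converges in $[-\infty,\infty]$. If the limit is not $+\infty$, this contradicts \eqref{e:shape}. If it is $+\infty$, choose $y_n\to\infty$ with $U_1(y_n)=v_1(t_n,x_n)$. Then $v_i(t_n,x_n)/U_i(y_n)\to1$ for all $i$ by \eqref{e:ratio} and \eqref{e:wave}, again a contradiction.
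\end{pf}

\begin{prop}\label{p:sharp}
Let $\bff,\bff'\in\cI$, $\bv(t,x)=T_t\bff(x)$ and $\eta,\Lambda>0$. There are $s,t_0,R>0$ with the following property. Let $a\ge R$, and let $\widetilde\bv(t,x)$ be either $T_{t+a}\bff'(x)$ or $\bU(x+a)$. If $\widetilde v_i(t,x)>(1+\eta)v_i(t,x)$ for some $t\ge t_0$, $x\in\R$ and $i\in S$, then
\begin{equation}\label{e:sharp}
\bv(t,x')\le(1+\eta)\widetilde\bv(t,x')+\bw(t+s,x'+\Lambda)\qquad\text{for all }x'\ge x .
\end{equation}
\end{prop}
\begin{pf}
By Lemma \ref{l:regular}, choose $\eps$ and $t_0$ such that, for every $a\geq 0$,
\begin{equation}\label{e:a}
\bv(r,y)\text{ and }\widetilde\bv(r,y)\text{ are $\eta$-regular for }r\ge t_0,\ y\le\eps r .
\end{equation}
Apply Lemma \ref{l:barrier} with $\eps/2$ and $\Lambda+L$, and use \eqref{e:sandwich}. After increasing $t_0$, we obtain $s$ such that
\begin{equation}\label{e:b}
\bw(r+s,y+\Lambda)\ge\bv(r,y)\qquad\text{for }r\ge t_0,\ y\ge\eps r .
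\end{equation}
As $y\to-\infty$, $v_k(t_0,y)$ tends to $\P_k(Z(t_0)\ne\emptyset)$, which is an upper bound for $\widetilde v_k(t_0,\cdot)$. On compact sets $\bv(t_0,\cdot)$ is bounded below, while $\widetilde\bv(t_0,\cdot)\to\mathbf 0$ uniformly as $a\to\infty$ by Lemma \ref{l:down}. So we can choose $R$ such that, for $a\ge R$,
\begin{equation}\label{e:c}
\widetilde\bv(t_0,y)\le(1+\eta)\bv(t_0,y)\qquad\text{for }y\le\eps t_0 .
\end{equation}

Suppose that \eqref{e:sharp} fails at some $x'\ge x$. Apply Lemma \ref{l:path} with $r_0=t_0$ to $\widetilde\bv-(1+\eta)\bv$ at $(t,x)$, and to $\bv-(1+\eta)\widetilde\bv-\bw(\cdot+s,\cdot+\Lambda)$ at $(t,x')$. We get curves $\gamma$ and $\gamma'$ with $\gamma(t)\le\gamma'(t)$. By \eqref{e:b}, $\gamma'(r)<\eps r$ for all $r\in[t_0,t]$. By \eqref{e:c}, $\gamma(t_0)>\eps t_0$. Hence the curves meet at a point $(r,y)$ with $y<\eps r$. At this point $\bv$ and $\widetilde\bv$ satisfy \eqref{e:nocross}, which contradicts \eqref{e:a}.
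\end{pf}

\begin{cor}\label{c:order}
Let $\bff,\bff'\in\cI$, with solutions $\bv,\bv'$, and suppose that $\limsup_t(\alpha_{\bff'}(t)-\alpha_{\bff}(t))>0$. Then $\limsup_nv_i(t_n,x_n)/v_i'(t_n,x_n)\le1$ for every admissible sequence and every $i\in S$.
\end{cor}
\begin{pf}
There are $\delta>0$ and arbitrarily large $t$ with $\alpha_{\bff'}(t)\ge\alpha_{\bff}(t)+\delta$. Let $\eta$ be small, depending on $\delta$, and let $\Lambda>0$. Take $s,t_0,R$ from Proposition \ref{p:sharp}, and put $\widetilde\bv=\bv'(\cdot+R,\cdot)$. By \eqref{e:shape}, at a sufficiently large such time $t$,
\[
\widetilde v_1(t,m(t))>(1+\eta)v_1(t,m(t)),\qquad \bv(t,x)\le(1+\eta)\widetilde\bv(t,x)\ \text{ for }x\le m(t).
\]
Together with Proposition \ref{p:sharp}, this shows that
\begin{equation}\label{e:global}
\bv\le(1+\eta)\widetilde\bv+\bw(\cdot+s,\cdot+\Lambda)
\end{equation}
on the whole line at time $t$. By Lemma \ref{l:path}, \eqref{e:global} holds at all later times.

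We may assume that $x_n-m(t_n)\to y\in[-\infty,\infty]$. If $y=-\infty$, both $v_i(t_n,x_n)$ and $v_i'(t_n,x_n)$ tend to $q_i$. Otherwise, take $L$ such that \eqref{e:sandwich} holds for $\bv'$. Then \eqref{e:global} and \eqref{e:ratio} give
\[
\limsup_n\frac{v_i(t_n,x_n)}{v_i'(t_n,x_n)}\le1+\eta+\lim_n\frac{w_i(t_n,x_n+\Lambda)}{w_i(t_n,x_n+L)} .
\]
The last limit is $U_i(y+\Lambda)/U_i(y+L)$ if $y$ is finite, and $e^{L-\Lambda}$ if $y=+\infty$. Let $\Lambda\to\infty$ and $\eta\to0$.
\end{pf}

The following consequence will be used in Section \ref{s:shift}.

\begin{cor}\label{c:mono}
We have $\lim_{t\to\infty}\sup_{r\ge t}(m(r)-m(t))=0$. Moreover, there is $R_0$ such that $\bw(t,m(t)+y)\le\bU(y-R_0)$ for all large $t$ and all $y\ge R_0$.
\end{cor}
\begin{pf}
Given $\delta>0$, choose $\eta$ and $\Lambda$ such that
\[
U_1(-\delta)>(1+\eta)U_1(0),\qquad(1+\eta)U_1(\delta)+U_1(\Lambda)<U_1(0).
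\]
Since $m(t)\to-\infty$, for large $t$ Proposition \ref{p:sharp} applies to $\bv=\bw$ and $\widetilde\bv=\bU(\cdot-m(t)-\delta)$. As in the previous proof, \eqref{e:global} holds at all times $r\ge t$. At the point $(r,m(r))$ it gives
\[
U_1(0)\le(1+\eta)U_1(m(r)-m(t)-\delta)+U_1(\Lambda)+o(1)
\]
as $t\to\infty$, uniformly in $r\ge t$. Hence $m(r)-m(t)<2\delta$ for large $t$.

For the second claim, choose $R_0$ with $KU_1(R_0)<U_1(0)$. By \eqref{e:wconv}, for large $t$ Lemma \ref{l:sturm} applies to $\bU(\cdot-m(t)-R_0)$ at $x=m(t)+R_0$.
\end{pf}

\subsection{End of the proof}

\begin{pf}[Proof of Theorem \ref{t:KPP}]
Parts (i) and (ii) were proved above. Let $\bff\in\cI$. For the initial value $1_{(-\infty,a)}\one$, the solution is $\bw(t,x-a)$ and the function $\alpha(t)$ tends to $a$. So if $a<\limsup_t\alpha_{\bff}(t)$, Corollary \ref{c:order} gives
\begin{equation}\label{e:lower}
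\limsup_n\frac{w_i(t_n,x_n-a)}{v_i(t_n,x_n)}\le1
\end{equation}
for every admissible sequence. With $x_n=m(t_n)$, this yields $\liminf_t\alpha_{\bff}(t)\ge a$. Hence $\alpha_{\bff}(t)$ has a limit $\alpha_{\bff}$. By \eqref{e:shape}, part (iii) holds for $\bff$ with $C(\bff)=e^{\alpha_{\bff}}$.

For $a>\alpha_{\bff}$, Corollary \ref{c:order} gives \eqref{e:lower} with the ratio inverted. If $x_n-m(t_n)\to\infty$, then $w_i(t_n,x_n-a)/w_i(t_n,x_n)\to e^a$ by \eqref{e:ratio}. Letting $a\to\alpha_{\bff}$ from both sides, we get $v_i(t_n,x_n)/w_i(t_n,x_n)\to C(\bff)$. With \eqref{e:ratio}, this proves (iv) for $\bff\in\cI$.

For $\bff\in\cI_0$, put $\bff^R=\bff\vee1_{(-\infty,-R)}\one\in\cI$. By \eqref{e:conc},
\[
\mathbf 0\le T_t\bff^R-T_t\bff\le\bw(t,\cdot+R).
\]
Letting $t\to\infty$ and then $R\to\infty$ proves (iii) and (iv), with $C(\bff)$ the decreasing limit of $C(\bff^R)$.

Finally, suppose that $\bff$ is not a.e.\ zero. Then $T_1\bff$ is continuous and strictly positive, so $T_1\bff\ge\rho1_{[-1,0)}\one$ for some $\rho\in(0,1)$. By \eqref{e:conc},
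\[
T_{t+1}\bff\ge\rho\big(\bw(t,\cdot)-\bw(t,\cdot+1)\big).
\]
At $m(t+1)$ the right-hand side tends to $\rho(\bU(0)-\bU(1))>\mathbf 0$. So $C(\bff)>0$.
\end{pf}

\section{The extremal process}\label{s:ext}

Let $\phi:\R\times S\to[0,\infty]$ be Borel and vanish on a left half-line. Put $f_j(y)=1-e^{-\phi(-y,j)}$ and $C[\phi]=C(\bff)$. Then
\begin{equation}\label{e:Laplace}
\E_i\exp\Big\{-\sum_{u\in Z(t)}\phi(X_u(t)-x,I_u(t))\Big\}=1-(T_t\bff)_i(x).
\end{equation}
By Theorem \ref{t:KPP}(iv), $C[\phi(\cdot-a,\cdot)]=e^{-a}C[\phi]$. By a \emph{test function} we mean a nonnegative continuous function with compact support in $(-\infty,\infty]\times S$. Recall that point processes converge in distribution as soon as their integrals against each test function do \cite[Chapter 16]{Kallenberg}.

\begin{lemma}\label{l:tight}
For every test function $\phi$, $C[\eps\phi]\to0$ as $\eps\downarrow0$.
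\end{lemma}
\begin{pf}
Suppose that $\phi$ vanishes to the left of $-L$, and let $n_t=\cE_t([-L,\infty)\times S)$. Fix $R>0$. The particles counted by $n_t$ have, independently, probability at least $p=p(L,R)>0$ of having a descendant to the right of $m(t)+R$ at time $t+1$. Hence
\[
\big(1-(1-p)^n\big)\P_1(n_t\ge n)\le w_1(t+1,m(t)+R)\to U_1(R).
\]
Letting $n\to\infty$ and then $R\to\infty$ shows that $n_t$ is tight as $t\to\infty$. By \eqref{e:Laplace} and Theorem \ref{t:KPP}(iii), $\E_1e^{-C[\eps\phi]\Xi}=\lim_t\E_1e^{-\eps\langle\cE_t,\phi\rangle}$. By tightness this tends to $1$ as $\eps\downarrow0$. Since $\P_1(\Xi>0)>0$, the lemma follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:gap}]
Let $\overline\cE_t=\sum_{u\in Z(t)}\delta_{(X_u(t)-x_t,I_u(t))}$. For a test function $\phi$, let $\phi^\infty$ equal $\phi$ on $(-\infty,0]\times S$ and $+\infty$ on $(0,\infty)\times S$. By \eqref{e:Laplace} and Theorem \ref{t:KPP}(iv),
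\[
\E_i\big(e^{-\langle\overline\cE_t,\phi\rangle}\,\big|\,M_t>x_t\big)
=\frac{\E_ie^{-\langle\overline\cE_t,\phi\rangle}-\E_ie^{-\langle\overline\cE_t,\phi^\infty\rangle}}{\P_i(M_t>x_t)}\to C[\phi^\infty]-C[\phi].
\]
We have $C[(\eps\phi)^\infty]\ge1$ by monotonicity, and $C[\eps\phi]\to0$. So the limit, evaluated at $\eps\phi$, tends to $1$ as $\eps\downarrow0$. By the continuity theorem, under the conditional law $\overline\cE_t$ converges in distribution to a point process $\overline\cE$. Its law depends neither on $i$ nor on $(x_t)$.

By Theorem \ref{t:KPP}(iv) for the Heaviside initial value, $\P_i(M_t>x_t+a\mid M_t>x_t)\to e^{-a}$ for $a\ge0$. So the position $Y$ of the top atom of $\overline\cE$ is exponential with parameter $1$. Put $\cD=\overline\cE-Y$. The continuous mapping theorem gives $(\cD_t,M_t-x_t)\Rightarrow(\cD,Y)$.

For $a\ge0$, the function $x_t+a$ also satisfies \eqref{e:window}. So the law of $\cD_t$ given $M_t>x_t+a$ converges both to the law of $\cD$ and to the law of $\cD$ given $Y>a$. Hence $\cD$ and $Y$ are independent.
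\end{pf}

\begin{pf}[Proof of Theorem \ref{t:ext}]
We first show that, for every test function $\phi$,
\begin{equation}\label{e:Cphi}
C[\phi]=\int_\R e^{-z}\,\E\big(1-e^{-\langle\cD+z,\phi\rangle}\big)\dd z .
\end{equation}
Both sides are multiplied by $e^{-a}$ when $\phi$ is translated by $a$. So we may assume that $\phi$ is supported in $(0,\infty]\times S$. With $x_t=0$, which satisfies \eqref{e:window}, we then have
\[
C[\phi]=\lim_t\E_i\big(1-e^{-\langle\overline\cE_t,\phi\rangle}\,\big|\,M_t>x_t\big)=\E\big(1-e^{-\langle\cD+Y,\phi\rangle}\big).
\]
This is \eqref{e:Cphi}, because the integrand there vanishes for $z\le0$.

Now let $\phi\ne0$, and let $F$ be bounded and $\cF_s$-measurable. Let $\Pi$ be the martingale associated with $\bU$ in the proof of Lemma \ref{l:wave}. By the branching property and Theorem \ref{t:KPP}(i) and (iii),
\begin{align*}
\E_i\big(Fe^{-\langle\cE_t,\phi\rangle}\big)&=\E_i\Big(F\prod_{u\in Z(s)}\big(1-(T_{t-s}\bff)_{I_u(s)}(m(t)-X_u(s))\big)\Big)\\
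&\to\E_i\big(F\,\Pi_s(-\log C[\phi])\big)=\E_i\big(Fe^{-C[\phi]\Xi}\big).
\end{align*}
By approximation in $L^1$, the convergence extends to all bounded $\cF_\infty$-measurable $F$, in particular to $F=e^{-a\Xi}$ with $a\ge0$. By \eqref{e:Cphi} and the exponential formula for Poisson processes, $e^{-C[\phi]\Xi}$ is the conditional Laplace functional of $\sum_k(\cD^{(k)}+p_k)$ given $\Xi$. The theorem follows.
\end{pf}

\section{The position of the front}\label{s:shift}

We use Karamata's Tauberian theorem in the following form \cite[XIII.5]{Feller}. Let $F\ge0$ be monotone, $a\ge0$ and $\rho>0$. If $\int_0^\infty e^{-pt}F(t)\dd t=(a+o(1))p^{-\rho}$ as $p\downarrow0$, then $F(t)=(a/\Gamma(\rho)+o(1))t^{\rho-1}$ as $t\to\infty$.

Let $\bv$ be a solution such that $e^{\theta x}\bv(0,x)$ is integrable. Integrating \eqref{e:Duh} against $e^{\theta x}\bg^\theta$ gives
\begin{equation}\label{e:identity}
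e^{-\kappa(\theta)t}\!\int e^{\theta x}\langle\bg^\theta,\bv(t,x)\rangle\dd x=\int e^{\theta x}\langle\bg^\theta,\bv(0,x)\rangle\dd x-\int_0^t\!\!\int e^{\theta x-\kappa(\theta)r}\langle\bg^\theta,\bN(\bv(r,x))\rangle\dd x\dd r .
\end{equation}
This is the multitype form of the identity in \cite{BD,BBD}.

For $y\ge0$ put $G(y)=e^y\langle\bg,\bN(e^{-y}\one)\rangle$. By \eqref{e:N} and the monotonicity of $n_{i,j}$, the function $G$ is continuous and nonincreasing, and for $0<s\le1$,
\begin{equation}\label{e:G}
\sum_{i,j}g_in_{i,j}(\bv)\le G(\log\tfrac1s)\ \text{ if }\bv\le s\one,\qquad
\langle\bg,\bN(\bv)\rangle\ge sG(\log\tfrac1s)\ \text{ if }\bv\ge s\one .
\end{equation}
We have $N_i(s\one)=a_i\sum_{\bk}p_{\bk}(i)(|\bk|s-1+(1-s)^{|\bk|})$. For $k\ge2$, the quantity $ks-1+(1-s)^k$ is comparable to $\min(k^2s^2,ks)$. Also, $\int_0^\infty ye^y\min(k^2e^{-2y},ke^{-y})\dd y$ is comparable to $k\log^2k$. Hence
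\begin{equation}\label{e:equiv}
\text{\eqref{e:LL} holds}\quad\Longleftrightarrow\quad\int_0^\infty yG(y)\dd y<\infty .
\end{equation}

\subsection{The tail of the wave}

\begin{lemma}\label{l:tail}
Let $J=\int_\R e^y\langle\bg,\bN(\bU(y))\rangle\dd y\in(0,\infty]$. Then $J<\infty$ if and only if \eqref{e:LL} holds. In that case $U_i(y)\sim\frac{2J}{\Sigma}h_iye^{-y}$ as $y\to\infty$.
\end{lemma}
\begin{pf}
By \eqref{e:wave}, $\|\bU(y)\|=e^{-y+o(y)}$ as $y\to\infty$. The function $\Theta(y)=e^y\langle\bg,\bU(y)\rangle$ is nondecreasing, because $U_i(y)=1-\E_i\exp\{-\Xi e^{-y}\}$. For $\theta=1-\eps$ with $0<\eps\le\frac12$, take $\bv=\bU$ in \eqref{e:identity} and let $t\to\infty$:
\begin{equation}\label{e:waveLap}
\kappa(\theta)\int e^{\theta y}\langle\bg^\theta,\bU(y)\rangle\dd y=\int e^{\theta y}\langle\bg^\theta,\bN(\bU(y))\rangle\dd y .
\end{equation}

Suppose that $J<\infty$. Since $\kappa(1-\eps)\sim\Sigma\eps^2/2$ and $\bg^\theta\to\bg$, we get $\int_0^\infty e^{-\eps y}\Theta(y)\dd y\sim2J/(\Sigma\eps^2)$. By Karamata's theorem, $\Theta(y)\sim2Jy/\Sigma$. With \eqref{e:wave}, this gives the stated asymptotics. Then \eqref{e:G} gives $\langle\bg,\bN(\bU(y))\rangle\ge C^{-1}ye^{-y}G(y)$ for large $y$. So \eqref{e:LL} holds by \eqref{e:equiv}.

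Conversely, assume \eqref{e:LL}, and put
\[
J_+(\eps)=1+\int_0^\infty e^{(1-\eps)y}\langle\bg,\bN(\bU(y))\rangle\dd y .
\]
This is finite for $\eps>0$ and nonincreasing in $\eps$. By \eqref{e:waveLap} and the monotonicity of $\Theta$,
\[
e^{-\eps y}\Theta(y)\le\eps\int_y^\infty e^{-\eps z}\Theta(z)\dd z\le CJ_+(\eps)/\eps,\qquad y\ge0,\ 0<\eps\le\tfrac12 .
\]
Using this with $\max(\eps,1/y)$ in place of $\eps$, we get $e^{-\eps y}\Theta(y)\le CyJ_+(\eps)$ for $y\ge2$. For large $y$ we have $\|\bU(y)\|\le e^{-y/2}$, and so $e^y\langle\bg,\bN(\bU(y))\rangle\le C\Theta(y)G(y/2)$ by \eqref{e:G}. Thus, for large $R$,
\[
J_+(\eps)\le C_R+CJ_+(\eps)\int_R^\infty yG(y/2)\dd y ,
\]
where $C$ is independent of $R$ and $\eps$, and $C_R$ is independent of $\eps$. By \eqref{e:equiv}, we can choose $R$ so that the last term is at most $J_+(\eps)/2$. Then $J_+$ is bounded, and $J<\infty$.
\end{pf}

\subsection{The exponential mass of the solution}

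Put $\Phi(t)=\int_\R e^x\langle\bg,\bw(t,x)\rangle\dd x$.

\begin{lemma}\label{l:mass}
The limit $\Upsilon=\lim_{t\to\infty}\int_0^\infty xe^x\langle\bg,\bw(t,x)\rangle\dd x$ exists in $[0,\infty)$, and
\[
\lim_{t\to\infty}\sqrt t\,\Phi(t)=\Upsilon\sqrt{2/(\pi\Sigma)} .
\]
\end{lemma}
\begin{pf}
Let $\bn(r,x)=e^x\bN(\bw(r,x))$, and let $\nu$ be the measure with density $\langle\bg,\bn\rangle$ on $(0,\infty)\times\R$. The first integral on the right of \eqref{e:identity} equals $1/\theta$ when $\bv=\bw$. Taking $\theta=1$ gives $\Phi(t)=1-\nu(r\le t)$, so $\nu$ has mass at most $1$.

Let $0<\eps\le\frac12$ and $p=\kappa(1-\eps)$, which is comparable to $\eps^2$. Since $\|\bw(t,x)\|\le\min(1,\bar Ce^{-x})$, the left side of \eqref{e:identity} with $\theta=1-\eps$ tends to $0$ as $t\to\infty$. Hence
\begin{equation}\label{e:magic}
\frac1{1-\eps}=\iint e^{-pr-\eps x}\langle\bg^{1-\eps},\bn(r,x)\rangle\dd x\dd r .
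\end{equation}

{\bf Step 1.} We control the region $x<0$. Put $\Delta_\eps(r,x)=e^{-pr}(e^{-\eps x}-1)$. It is nonpositive for $x\ge0$, and at most $\eps|x|e^{\eps|x|-pr}$ for $x<0$. Split $\{x<0\}$ into
\[
E_1=\{x<-8\log(r+2)\},\qquad E_2=\{-8\log(r+2)\le x<0\}.
\]
Since $\bN$ is bounded, $\int_{E_1}|x|e^{|x|/2}\dd\nu<\infty$. On $E_2$, treating $r\le\eps^{-3}$ and $r>\eps^{-3}$ separately, we find
\[
e^{\eps|x|-pr}\le C,\qquad|x|e^{\eps|x|-pr}\le C\log(1/\eps).
\]
Therefore $\int\Delta_\eps\dd\nu\le C\eps\log(1/\eps)$. By \eqref{e:magic}, $\int e^{-pr-\eps x}\dd\nu=1+O(\eps)$. So
\[
\int e^{-pr}\dd\nu\ge1-C\eps\log(1/\eps).
\]
It follows that $\nu$ is a probability measure and that $\Phi(t)=\nu(r>t)=O(t^{-1/2}\log t)$. In particular $\int\log(r+2)\dd\nu<\infty$, and hence $\int x^-\dd\nu<\infty$.

{\bf Step 2.} We expand \eqref{e:magic} to first order. On $\{x<0\}$ we use dominated convergence and Step 1. On $\{x>0\}$ we use Fatou's lemma and $0\le-\Delta_\eps\le\eps x$. This gives
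\[
\eps^{-1}\int\Delta_\eps\dd\nu\to-\int x\dd\nu\in[-\infty,\infty).
\]
Let $\dot\bg$ be the derivative of $\bg^\theta$ at $\theta=1$. Inserting $\bg^{1-\eps}=\bg-\eps\dot\bg+O(\eps^2)$ in \eqref{e:magic}, and using dominated convergence again, we get
\[
1+\eps+o(\eps)=1-\int(1-e^{-pr})\dd\nu+\int\Delta_\eps\dd\nu-\eps\iint\langle\dot\bg,\bn\rangle\dd x\dd r .
\]
Therefore
\begin{equation}\label{e:Ups}
\eps^{-1}\int(1-e^{-pr})\dd\nu\to\Upsilon:=-1-\int x\dd\nu-\iint\langle\dot\bg,\bn\rangle\dd x\dd r .
\end{equation}
The left side is nonnegative, so $\int|x|\dd\nu<\infty$ and $\Upsilon\in[0,\infty)$.

Now $\int(1-e^{-pr})\dd\nu=p\int_0^\infty e^{-pt}\Phi(t)\dd t$ and $\eps\sim\sqrt{2p/\Sigma}$. Karamata's theorem with $\rho=\frac12$ gives the asymptotics of $\Phi$.

Finally, differentiate \eqref{e:identity} with $\bv=\bw$ at $\theta=1$; this is justified by \eqref{e:first}. Since $\kappa'(1)=0$, comparison with \eqref{e:Ups} shows that
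\[
\int e^x\langle x\bg+\dot\bg,\bw(t,x)\rangle\dd x\to\Upsilon .
\]
The term with $\dot\bg$ is $O(\Phi(t))$. The contribution of $x<0$ tends to $0$ by Lemma \ref{l:down} and dominated convergence. So $\Upsilon$ is the limit in the statement.
\end{pf}

\begin{lemma}\label{l:positive}
If \eqref{e:LL} holds, then $\Upsilon>0$.
\end{lemma}
\begin{pf}
Put $\chi_i=\dot g_i/g_i$ and $\bar\chi=\max_i|\chi_i|$. The formal adjoint of $\cL$ is
\[
(\cL^*\bH)_j=\tfrac12\sigma_j^2H_j''+b_jH_j'-a_jH_j+\sum_ia_im_{i,j}H_i ,
\]
and $\cL^*(e^{\theta x}\bg^\theta)=\kappa(\theta)e^{\theta x}\bg^\theta$. Use this identity and its derivative in $\theta$ at $\theta=1$. They show that $\cL^*$ annihilates $(e^xg_i\,\ell(x+\chi_i))_i$ for every affine function $\ell$.

Let $C_1=4d/\min_j(\sigma_j^2g_j)$. Define a continuous convex function $\Psi$ by
\[
\Psi=0\ \text{ on }(-\infty,R],\qquad\Psi'(R+)=1,\qquad\Psi''(z)=C_1zG(z/2)\ \text{ for }z>R .
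\]
By \eqref{e:equiv}, we can take $R>2\bar\chi+2\log\bar C$ so large that $\Psi'\le2$. Put $H_i(x)=e^xg_i\Psi(x+\chi_i)$. We claim that, for all $t$ and $j$,
\begin{equation}\label{e:sub}
(\cL^*\bH)_j\ge\sum_iH_i\,n_{i,j}(\bw(t,\cdot))
\end{equation}
in the sense of distributions. Write $z=x+\chi_j$.

If $z<R$, the left side is $\sum_ia_im_{i,j}H_i$, and \eqref{e:sub} follows from $n_{i,j}\le a_im_{i,j}$. At $z=R$ the left side has a positive point mass.

If $z>R$, subtract from $\Psi$ its tangent line at $z$. This does not change $\cL^*\bH$. The remainder is nonnegative and vanishes at $z$ together with its derivative. So
\[
(\cL^*\bH)_j(x)\ge\tfrac12\sigma_j^2g_je^x\Psi''(z)\ge2d\,e^xzG(z/2).
\]
On the other hand, $\|\bw(t,x)\|\le\bar Ce^{-x}\le e^{-z/2}$ and $\Psi(x+\chi_i)\le\Psi(z+2\bar\chi)\le2z$. By \eqref{e:G}, the right side of \eqref{e:sub} is at most $2e^xzG(z/2)$. This proves the claim.

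The function $\bH$ vanishes on a left half-line. By \eqref{e:first} and interior estimates, $\bw$ and its derivatives decay faster than any exponential as $x\to+\infty$. We may therefore integrate by parts, and \eqref{e:sub} shows that $\int\langle\bH,\bw(t,\cdot)\rangle\dd x$ is nondecreasing in $t>0$. Since $H_i(x)\le2g_ix^+e^x$, we conclude that $2\Upsilon\ge\int\langle\bH,\bw(1,\cdot)\rangle\dd x>0$.
\end{pf}

\subsection{Proof of Theorem \ref{t:shift}}

By Step 1 of the proof of Lemma \ref{l:mass},
\[
\Phi(t)=\int_t^\infty e^{m(r)}J_r\dd r,\qquad J_r=\int_\R e^y\big\langle\bg,\bN(\bw(r,m(r)+y))\big\rangle\dd y .
\]
We have $J_r\to J$. If $J=\infty$, this follows from \eqref{e:wconv} and Fatou's lemma. If $J<\infty$, it follows by dominated convergence, using Corollary \ref{c:mono} and the monotonicity of $\bN$. By the first part of Corollary \ref{c:mono}, for each $\rho>1$,
\begin{align*}
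\Phi(t/\rho)-\Phi(t)&\ge(1-o(1))\,(1-\rho^{-1})\,te^{m(t)}\inf_{r\ge t/\rho}J_r,\\
\Phi(t)-\Phi(\rho t)&\le(1+o(1))\,(\rho-1)\,te^{m(t)}\sup_{r\ge t}J_r .
\end{align*}

If \eqref{e:LL} fails, then $J=\infty$ by Lemma \ref{l:tail}. The first inequality and Lemma \ref{l:mass} give $t^{3/2}e^{m(t)}\to0$, as required.

If \eqref{e:LL} holds, then $J<\infty$ and $\Upsilon>0$. We use Lemma \ref{l:mass} in both inequalities, and let $t\to\infty$ and then $\rho\downarrow1$. This gives
\[
t^{3/2}e^{m(t)}\to\frac{\Upsilon}{J\sqrt{2\pi\Sigma}}\in(0,\infty).
\]
By Lemmas \ref{l:down} and \ref{l:tail} and Theorem \ref{t:KPP}(ii), $D_\infty$ exists and $\Xi=\frac{2J}\Sigma D_\infty$. Theorem \ref{t:KPP}(iii) now yields the stated limit for $T_t\bff$, with
\[
C_*(\bff)=\sqrt{2/(\pi\Sigma^3)}\,\Upsilon\,C(\bff).
\]

It remains to see that $\int_0^\infty ye^y\langle\bg,T_r\bff(y)\rangle\dd y\to\Upsilon C(\bff)$. Let $\eta>0$. By Theorem \ref{t:KPP}(iv) and $m(r)\to-\infty$, there is $\eps>0$ such that $|(T_r\bff)_i(y)/w_i(r,y)-C(\bff)|\le\eta$ for all $i$, all large $r$ and all $0\le y\le\eps r$. The range $y>\eps r$ contributes $o(1)$ to the integrals of both $T_r\bff$ and $\bw$. This follows from \eqref{e:first}, with $\theta>1$ chosen so that $\kappa(\theta)<\eps(\theta-1)$. The claim now follows from the definition of $\Upsilon$.

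Undoing the normalization of Section \ref{s:prelim} turns $\Sigma$ into $\lambda^2\kappa''(\lambda)$. It produces a factor $\lambda$ from $D_\infty$ and a factor $\lambda^2$ from the integral. The powers of $\lambda$ cancel, and we obtain the formula in the theorem. \hfill$\Box$

\subsection{Proof of Proposition \ref{p:infinite}}\label{ss:infinite}

Prune the process by keeping at most $n$ children of each type at every birth. For large $n$ the pruned process is irreducible and has finite means. Let $\kappa_n$ and $c_n$ be its eigenvalue and speed. An infinite entry of $(m_{i,j})$ lies on a cycle of positive entries, so $\kappa_n(0)\to\infty$. For $\theta>0$,
\[
\kappa_n(\theta)\ge\kappa_n(0)+\tfrac12\theta^2\min_i\sigma_i^2+\theta\min_ib_i ,
\]
and hence $c_n\to\infty$. Theorem \ref{t:KPP}, applied to the pruned process, gives $\liminf_t\P_l(M_t>(c_n-1)t,\ \cS)>0$ for every large $n$.

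Suppose that $M_t-\widetilde m(t)$ is tight given $\cS$. Then $\widetilde m(t)/t\to\infty$. So $\widetilde m(k+1)-\widetilde m(k)\to\infty$ along a sequence of integers $k$. With a probability $p>0$, the initial particle does not branch before time $1$ and lies in $[-1,1]$ at that time. By the Markov property,
\[
\P_l\big(M_{k+1}\le\widetilde m(k)+R+1,\ \cS\big)\ge p\,\P_l\big(M_k\le\widetilde m(k)+R,\ \cS\big).
\]
For large $R$, tightness keeps the right side bounded below. It also forces the left side to tend to $0$ along our sequence. This is a contradiction. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{Aidekon} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.
\bibitem{ABBS} E. A\"id\'ekon, J. Berestycki, \'E. Brunet and Z. Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013), 405--451.
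\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.
\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BM} M. A. Belloum and B. Mallein. Anomalous spreading in reducible multitype branching Brownian motion. arXiv:2011.03223.
\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. arXiv:1802.03262.
\bibitem{BH} E. Bouin and C. Henderson. The Bramson delay in a Fisher-KPP equation with log-singular non-linearity. arXiv:2009.00698.
\bibitem{Bramson} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no. 285.
\bibitem{BD} \'E. Brunet and B. Derrida. An exactly solvable travelling wave equation in the Fisher-KPP class. arXiv:1506.06559.
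\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{HRS} H. Hou, Y.-X. Ren and R. Song. Extremal process for irreducible multitype branching Brownian motion. arXiv:2303.12256.
\bibitem{Kallenberg} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{KPP} A. Kolmogorov, I. Petrovskii and N. Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Moscow Univ. Bull. Math.} 1 (1937), 1--25.
\bibitem{LS} S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.
\bibitem{LRSY} Y. Liang, Y.-X. Ren, Q. Shi and F. Yang. From multitype branching Brownian motions to branching Markov additive processes. arXiv:2512.21159.
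\bibitem{Madaule} T. Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017), 27--63.
\bibitem{McKean} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.
\bibitem{Neveu} J. Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}. Birkh\"auser, 1988.
\bibitem{RY} Y.-X. Ren and T. Yang. Multitype branching Brownian motion and traveling waves. \emph{Adv. in Appl. Probab.} 46 (2014), 217--240.
\bibitem{Stavrianidi} A. Stavrianidi. Long-time behavior for systems of Fisher-KPP type with interacting components. arXiv:2605.27783.
\bibitem{Uchiyama} K. Uchiyama. The behavior of solutions of some non-linear diffusion equations for large time. \emph{J. Math. Kyoto Univ.} 18 (1978), 453--508.
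\bibitem{YR} T. Yang and Y.-X. Ren. Limit theorem for derivative martingale at criticality w.r.t. branching Brownian motion. \emph{Statist. Probab. Lett.} 81 (2011), 195--200.
\end{thebibliography}

\end{document}
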